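\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\length}{\operatorname{length}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dominant rational maps between K3 surfaces]{Brauer classes and the ramification of dominant rational maps between K3 surfaces}
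\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp inequality for the exceptional curves of an arbitrary dominant rational map between complex projective K3 surfaces.
It implies that a map of degree $d$ is resolved by at most $12(d-1)$ blow-ups, and it excludes the simplest branching patterns in Picard number one for every odd degree.
We also show that maps with nodal branch curve deform along Hodge loci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yoshikawa \cite{Yoshikawa} showed that a $\Q$-Gorenstein complex projective variety with an int-amplified endomorphism is of Calabi--Yau type, by building a boundary out of ramification divisors.
In the opposite direction, one may ask which Calabi--Yau varieties have non-invertible self-maps.
A K3 surface has no surjective endomorphism of degree greater than one, so in this case the question concerns rational maps.
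All the ramification of such a map lies over its points of indeterminacy.

Elliptic K3 surfaces have rational self-maps of degree greater than one, and the following is expected.

\begin{conjecture}[{\cite[Conjecture 1]{Dedieu}}]\label{conj}
A very general polarized complex K3 surface has no dominant rational self-map of degree greater than one.
\end{conjecture}

A proof was announced by Chen \cite{Chen}, and Karzhemanov and Konovalov \cite{KK} announced a stronger statement covering all K3 surfaces of Picard number one.
The question is nevertheless posed as an open problem in \cite[Problem 8]{Report}, and we use neither announcement.
The closest earlier work to ours is that of Dedieu \cite{Dedieu}, who found numerical restrictions on self-maps in Picard number one.
In particular, he bounded the depth of the tree of exceptional curves, and he showed that a self-map of degree $d$ which is resolved by blowing up distinct points has at most $8(d-1)$ points of indeterminacy.

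We do not prove Conjecture~\ref{conj}.
Our main result is a new restriction that holds for every dominant rational map between K3 surfaces, with no assumption on the Picard number or on the indeterminacy.
Its consequences for the conjecture are partial.

Let $f\colon X\dashrightarrow Y$ be a dominant rational map of degree $d$ between complex projective K3 surfaces.
Blow up points of indeterminacy, one at a time, until $f$ becomes a morphism $\varphi\colon W\to Y$.
Let $p$ be the number of blow-ups, let $E_1,\dots,E_p$ be the total transforms on $W$ of the exceptional curves, and put $C_i:=\varphi_*E_i$.
For integers $j$ and $r\geq2$, put
\[
 \langle j\rangle_r:=\bar\jmath\,(r-\bar\jmath),
 \qquad\text{where }0\leq\bar\jmath<r\text{ and }\bar\jmath\equiv j\pmod r.
\]

\begin{theorem}\label{thm:main}
Let $r\geq2$ and $w\in H^2(Y,\Z)$.
Assume that $f^*w$ has order $r$ in
\[
 H^2(X,\Z)/\bigl(\NS(X)+rH^2(X,\Z)\bigr).
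\]
Let $n$ be the integer with $-2\leq n\leq2r-4$ and $n\equiv w^2\pmod{2r}$.
Then
\begin{equation}\label{eq:main}
 \sum_{i=1}^p\langle w\cdot C_i\rangle_r\leq2(d-1)(r^2-1)+d(n+2).
\end{equation}
\end{theorem}

Equality occurs for every odd $r$, and the assumption on $f^*w$ cannot be removed; see Remark~\ref{rem:sharp}.
Averaging over $w$ gives a linear bound of Dedieu's type for all maps.

\begin{corollary}\label{cor:blowups}
Every dominant rational map of degree $d$ between complex projective K3 surfaces becomes a morphism after at most $12(d-1)$ blow-ups of points.
\end{corollary}

We call $f$ \emph{folded} if the centers of the $p$ blow-ups are distinct points of $X$ and each $\varphi|_{E_i}$ is an immersion.
The $C_i$ are then the components of the branch curve, possibly with repetitions.

\begin{corollary}\label{cor:odd}
Assume that $\Pic(Y)=\Z H$ with $H$ ample and that $d>1$ is odd.
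Write $C_i\sim a_iH$.
For every integer $s\geq0$, the number of indices $i$ such that $a_i$ has $2$-adic valuation $s$ is at most
\[
 8(d-1)\bigl(1-4^{-s-1}\bigr).
\]
If $f$ is folded, then at least $2(d-1)$ of the $a_i$ are even, and the $a_i$ do not all have the same $2$-adic valuation.
In particular, there is no folded map of odd degree greater than one onto $Y$ whose branch components all lie in one linear system.
\end{corollary}

The proof of Theorem~\ref{thm:main} compares second Chern classes of Azumaya algebras.
By a theorem of Yoshioka, there is an Azumaya algebra $\cA$ of degree $r$ on $Y$ with topological class $w$ and $c_2(\cA)=2r^2+n$.
Pulling back to $W$ multiplies $c_2$ by $d$.
We then push the algebra down to $X$, and contracting the $i$th exceptional curve lowers $c_2$ by at least $\langle w\cdot C_i\rangle_r$; see Proposition~\ref{prop:blowdown}.
For an ordinary stable bundle one could conclude nothing at this point, because stability may be lost in passing from the polarization $\varphi^*H$ to a polarization of $X$.
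Here the algebra on $X$ is generically a division algebra, and this alone forces $c_2\geq2r^2-2$.
The principle that rank one modules over a division algebra need no stability condition is well known; see \cite{HoffmannStuhler,Yoshioka}.

Finally, we relate Conjecture~\ref{conj} to individual surfaces, such as those defined over number fields, about which a statement on very general surfaces says nothing directly.

\begin{theorem}\label{thm:all}
Let $Y$ be a complex projective K3 surface with $\Pic(Y)=\Z H$ and $H$ ample.
Assume that $Y$ has a dominant rational self-map of degree $d>1$ whose branch curve has only ordinary nodes as singularities.
Then every primitively polarized complex K3 surface of degree $H^2$ has a dominant rational self-map of degree $d$.
\end{theorem}

\section{Notation and terminology}\label{sec:notation}

\begin{itemize}
\item
All varieties are complex.
K3 surfaces are projective, except for the fibers of the analytic families in Section~\ref{sec:deformation}.
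We refer to \cite{Huybrechts} for their standard properties.

\item
For $f\colon X\dashrightarrow Y$ as in the introduction, we write
\[
 \pi\colon W=X_p\longrightarrow X_{p-1}\longrightarrow\cdots\longrightarrow X_0=X
\]
for the sequence of blow-ups, and $e_i\subset X_i$ for the $i$th exceptional curve.
Thus $E_i\cdot E_j=-\delta_{ij}$ and $K_W=\sum_iE_i$.
If $A$ is very ample on $Y$, then $A\cdot C_i$ is the multiplicity, at the $i$th center, of the linear system defining the map $X_{i-1}\dashrightarrow Y$.
This number is positive, so $C_i$ is a nonzero cohomology class.

\item
On integral cohomology, put $f^*:=\pi_*\varphi^*$ and $f_*:=\varphi_*\pi^*$.
Both maps send algebraic classes to algebraic classes.
For $u\in H^2(Y,\Z)$, we have
\begin{equation}\label{eq:pullback}
 \varphi^*u=\pi^*f^*u-\sum_i(u\cdot C_i)E_i,
 \qquad
 f_*f^*u=du+\sum_i(u\cdot C_i)C_i.
\end{equation}
The second formula is obtained by applying $\varphi_*$ to the first.

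\item
The \emph{branch curve} of $f$ is the reduced branch locus of the normalization of $Y$ in the function field of $X$.
The pullback of a nonzero holomorphic $2$-form on $Y$ is a nonzero holomorphic $2$-form on $X$, so $f$ is \'etale wherever it is defined.
Hence every component of the branch curve is the image of a $\pi$-exceptional curve, and is therefore rational.

\item
Let $S$ be a simply connected smooth projective surface.
The Kummer sequence identifies
\[
 \Br(S)[r]=H^2(S,\Z)/\bigl(\NS(S)+rH^2(S,\Z)\bigr).
\]
By \eqref{eq:pullback}, the map $f^*\colon\Br(Y)[r]\to\Br(X)[r]$ is injective whenever $r$ is prime to $d$.

\item
An Azumaya algebra $\cA$ of degree $r$ on $S$ has rank $r^2$.
The boundary map of the extension $1\to\mu_r\to\mathrm{SL}_r\to\mathrm{PGL}_r\to1$ assigns to it a class
\[
 \delta(\cA)\in H^2(S,\Z/r).
\]
We normalize this class so that it is $c_1(V)\bmod r$ if $\cA$ is topologically the endomorphism algebra of a complex vector bundle $V$.
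It commutes with pullback, and its image in $\Br(S)$ is the class of $\cA$ up to sign.
The trace form makes $\cA$ self-dual.
Thus $c_1(\cA)=0$, and Riemann--Roch reads
\begin{equation}\label{eq:RR}
 \chi(S,\cA)=r^2\chi(S,\cO_S)-c_2(\cA).
\end{equation}
\end{itemize}

\section{Chern classes of Azumaya algebras}\label{sec:azumaya}

We first recall the range of $c_2$ on a K3 surface, and then estimate how $c_2$ changes under a blow-down.

\subsection{Algebras on K3 surfaces}

\begin{lemma}\label{lem:lower}
Let $\cA$ be an Azumaya algebra of degree $r$ on a K3 surface $S$, whose Brauer class has order $r$.
Then $c_2(\cA)\geq2r^2-2$.
\end{lemma}

\begin{proof}
The group $\Br(S)$ injects into the Brauer group of $\C(S)$.
The order of a class divides its index, and the index divides $r$, so the generic fiber of $\cA$ is a division algebra.
Hence $H^0(S,\cA)$ is a finite-dimensional $\C$-algebra without zero divisors, and it equals $\C$.
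Serre duality gives $h^2(S,\cA)=1$.
Therefore $\chi(S,\cA)\leq2$, and we conclude by \eqref{eq:RR}.
\end{proof}

Let $S$ be a K3 surface, let $\beta\in H^2(S,\Q)$, and let $\alpha\in\Br(S)$ be the class it determines.
Following \cite[Section 1]{HS}, an $\alpha$-twisted coherent sheaf $\mathcal F$ has a Mukai vector
\[
 v^\beta(\mathcal F)\in H^0(S,\Z)\oplus H^2(S,\Z)\oplus H^4(S,\Z),
\]
and $\chi(\mathcal F,\mathcal F)=-v^\beta(\mathcal F)^2$, where $(r,w,s)^2:=w^2-2rs$.
If $\mathcal F$ is locally free, then $v^\beta(\mathcal F)$ is by construction the Mukai vector of a $C^\infty$ vector bundle, obtained by tensoring $\mathcal F$ with a $C^\infty$ twisted line bundle.
We use the following existence theorem.

\begin{theorem}[{\cite[Theorem 3.16]{Yoshioka}; see also \cite[Section 6]{BM}}]\label{thm:yoshioka}
Let $v=(r,w,s)$ be a primitive integral vector such that $r>0$, $w-r\beta\in\NS(S)_\Q$, and $v^2\geq-2$.
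For a general polarization, there is a stable torsion-free $\alpha$-twisted sheaf with Mukai vector $v$.
\end{theorem}

\begin{proposition}\label{prop:existence}
Let $S$ be a K3 surface, and let $w\in H^2(S,\Z)$ have order $r\geq2$ in $\Br(S)[r]$.
Let $n$ satisfy $-2\leq n\leq2r-4$ and $n\equiv w^2\pmod{2r}$.
Then there is an Azumaya algebra $\cA$ of degree $r$ on $S$ with
\[
 \delta(\cA)=w\bmod r,
 \qquad
 c_2(\cA)=2r^2+n.
\]
\end{proposition}

\begin{proof}
Put $\beta:=w/r$ and $v:=(r,w,(w^2-n)/2r)$, so that $v^2=n$.
No prime divisor of $r$ divides $w$, because $w$ has order $r$.
Hence $v$ is primitive.
Let $\mathcal F$ be a sheaf given by Theorem~\ref{thm:yoshioka}, and put $\ell:=\length(\mathcal F^{\vee\vee}/\mathcal F)$.
The double dual is locally free and has Mukai vector $v+(0,0,\ell)$, whose square is $n-2r\ell$.

Set $\cA:=\cEnd(\mathcal F^{\vee\vee})$.
Topologically, this is the endomorphism algebra of a vector bundle with first Chern class $w$, so $\delta(\cA)=w\bmod r$.
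By \eqref{eq:RR},
\[
 c_2(\cA)=2r^2+n-2r\ell.
\]
Lemma~\ref{lem:lower} gives $n-2r\ell\geq-2$.
Since $n\leq2r-4$, it follows that $\ell=0$.
\end{proof}

\subsection{Contraction of an exceptional curve}

\begin{lemma}\label{lem:splitting}
For integers $m_1,\dots,m_r$, we have
\[
 \sum_{a,b}\max\{m_a-m_b,0\}\geq\langle m_1+\cdots+m_r\rangle_r.
\]
\end{lemma}

\begin{proof}
For $0\leq i,j\leq r$, a direct calculation gives
\[
 \langle i\rangle_r+\langle j\rangle_r-\langle i+j\rangle_r
 =\begin{cases}
 2ij,&i+j\leq r,\\
 2(r-i)(r-j),&i+j\geq r.
 \end{cases}
\]
Thus $\langle\,\cdot\,\rangle_r$ is subadditive on $\Z/r$.
Adding the same integer to all the $m_a$ changes neither side of the assertion, so we may assume that they are nonnegative.
For $t\geq1$, put $N_t:=\#\{a\mid m_a\geq t\}$.
Then $\sum_tN_t=\sum_am_a$, and
\[
 \sum_{a,b}\max\{m_a-m_b,0\}
 =\sum_{t\geq1}N_t(r-N_t)
 =\sum_{t\geq1}\langle N_t\rangle_r
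 \geq\Bigl\langle\sum_{t\geq1}N_t\Bigr\rangle_r.\qedhere
\]
\end{proof}

For vector bundles, estimates of the following kind in terms of the splitting type are classical; see for instance \cite{Gasparim}.

\begin{proposition}\label{prop:blowdown}
Let $S$ be a simply connected smooth projective surface, and let $\sigma\colon S'\to S$ be the blow-up of a point $x$, with exceptional curve $e$.
Let $\cB$ be an Azumaya algebra of degree $r$ on $S'$.
Then $\cA:=(\sigma_*\cB)^{\vee\vee}$ is an Azumaya algebra of degree $r$, and
\[
 \delta(\cA)=\sigma_*\delta(\cB),
 \qquad
 c_2(\cB)-c_2(\cA)\geq\langle\delta(\cB)\cdot e\rangle_r.
\]
\end{proposition}

\begin{proof}
The sheaf $\cA$ is the direct image of $\cB|_{S'\setminus e}$ under the inclusion $S'\setminus e\subset S$, so it is a sheaf of algebras.
It is reflexive on a smooth surface, hence locally free.
The map $\cA\otimes\cA^{\mathrm{op}}\to\cEnd(\cA)$ is a map of vector bundles of the same rank, and its determinant can vanish only at $x$.
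It is therefore an isomorphism, so $\cA$ is an Azumaya algebra.
The classes $\delta(\cA)$ and $\sigma_*\delta(\cB)$ agree on $S\setminus\{x\}$, and restriction to this open set is injective on $H^2(S,\Z/r)$.

Since $\chi(\cO_{S'})=\chi(\cO_S)$, formula \eqref{eq:RR} and the Leray spectral sequence give
\begin{equation}\label{eq:drop}
 c_2(\cB)-c_2(\cA)=\chi(\cA)-\chi(\cB)
 =\length(\cA/\sigma_*\cB)+\length(R^1\sigma_*\cB).
\end{equation}
Consider the exact sequence
\[
 0\longrightarrow\sigma_*\cB\longrightarrow\sigma_*(\cB(e))
 \longrightarrow H^0(e,\cB(e)|_e)\longrightarrow R^1\sigma_*\cB,
\]
whose third term is regarded as a skyscraper sheaf at $x$.
As $\sigma_*(\cB(e))\subseteq\cA$, the right-hand side of \eqref{eq:drop} is at least $h^0(e,\cB(e)|_e)$.

The Brauer group of $e\simeq\mathbf P^1$ is trivial.
Hence $\cB|_e\simeq\cEnd(\bigoplus_a\cO(m_a))$ for integers $m_a$ with $\sum_am_a\equiv\delta(\cB)\cdot e\pmod r$.
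Since $e^2=-1$, we obtain
\[
 h^0(e,\cB(e)|_e)=\sum_{a,b}h^0\bigl(\mathbf P^1,\cO(m_a-m_b-1)\bigr)
 =\sum_{a,b}\max\{m_a-m_b,0\}.
\]
Lemma~\ref{lem:splitting} completes the proof.
\end{proof}

\section{Proof of the main theorem and its corollaries}\label{sec:proof}

\subsection{The inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $f^*w$ has order $r$ in $\Br(X)[r]$, the class $w$ has order $r$ in $\Br(Y)[r]$.
Take an algebra $\cA$ on $Y$ as in Proposition~\ref{prop:existence}, and set $\cA_p:=\varphi^*\cA$.
Then
\[
 c_2(\cA_p)=d(2r^2+n).
\]
For $i=p,\dots,1$, let $\cA_{i-1}$ be the algebra on $X_{i-1}$ obtained from $\cA_i$ by Proposition~\ref{prop:blowdown}.
The class $\delta(\cA_i)$ is the pushforward of $\varphi^*w$ to $X_i$, reduced modulo $r$.
By the projection formula,
\[
 \delta(\cA_i)\cdot e_i\equiv\varphi^*w\cdot E_i=w\cdot C_i\pmod r.
\]
Adding the $p$ inequalities from Proposition~\ref{prop:blowdown} gives
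\[
 \sum_{i=1}^p\langle w\cdot C_i\rangle_r\leq d(2r^2+n)-c_2(\cA_0).
\]
As $\delta(\cA_0)=f^*w\bmod r$, the Brauer class of $\cA_0$ has order $r$.
Thus $c_2(\cA_0)\geq2r^2-2$ by Lemma~\ref{lem:lower}.
Finally,
\[
 d(2r^2+n)-(2r^2-2)=2(d-1)(r^2-1)+d(n+2).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Let $Y$ be an elliptic K3 surface with a section $O$, fiber class $F$, twenty-four nodal fibers, and $\NS(Y)=\Z O\oplus\Z F$.
Let $f$ be multiplication by two on the fibers, so that $d=4$.
It is a morphism away from the nodes of the fibers.
In Tate coordinates at a node, the fibration is $(x,y)\mapsto xy$, and $f$ sends $(x,y)$ to the point of the same fiber with multiplicative coordinate $x/y$.
One blow-up resolves this map, and the exceptional curve normalizes the nodal fiber.
Hence $p=24$ and $C_i\sim F$ for all $i$.

Given an integer $j$, choose a primitive class $w'\in\NS(Y)^\perp$ of square $2j^2-2$, and put $w:=jO+w'$.
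Then $w^2=-2$, $w\cdot F=j$, and $w$ has order $r$ in $\Br(Y)[r]$ for every $r$.
If $r$ is odd and $j=(r-1)/2$, then Theorem~\ref{thm:main} applies, and both sides of \eqref{eq:main} equal $6(r^2-1)$.
If $r=2$ and $j=1$, then the two sides are $24$ and $18$.
Thus the assumption on $f^*w$ cannot be replaced by the same assumption on $w$.
\end{remark}

\subsection{The number of blow-ups}

\begin{proof}[Proof of Corollary~\ref{cor:blowups}]
Let $r$ be a prime that divides neither $d$ nor any of the nonzero classes $C_i$.
The lattice $H^2(Y,\Z)$ is unimodular, so $w\mapsto w\cdot C_i$ is a nonzero linear form on $H^2(Y,\Z/r)$.
Consequently, the mean value of the function
\[
 \Sigma(w):=\sum_{i=1}^p\langle w\cdot C_i\rangle_r
\]
on $H^2(Y,\Z/r)$ is
\[
 \frac pr\sum_{j=0}^{r-1}j(r-j)=\frac{p(r^2-1)}6.
\]

If $w$ is not in the image of $\NS(Y)$, then $f^*w$ has order $r$ in $\Br(X)[r]$, since $r$ is a prime not dividing $d$.
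In this case Theorem~\ref{thm:main} gives
\[
 \Sigma(w)\leq2(d-1)(r^2-1)+2dr.
\]
The Picard number of $Y$ is at most $20$, so the remaining classes form a proportion at most $r^{-2}$ of the total.
They satisfy $\Sigma(w)\leq pr^2/4$.
Therefore
\[
 \frac{p(r^2-1)}6\leq2(d-1)(r^2-1)+2dr+\frac p4.
\]
Dividing by $r^2$ and letting $r\to\infty$ yields $p\leq12(d-1)$.
\end{proof}

\subsection{Picard number one}

Folded maps attain Dedieu's bound.
We include the short calculation.

\begin{lemma}\label{lem:folded}
If $f$ is folded, then $p=8(d-1)$, and $\varphi$ maps each $E_i$ birationally onto a component of the branch curve.
\end{lemma}

\begin{proof}
The determinant of $T_W\to\varphi^*T_Y$ has the reduced divisor $\sum_iE_i$ as its zero scheme.
Hence the cokernel is a line bundle on this divisor.
Since $\varphi|_{E_i}$ is an immersion, the restriction of the cokernel to $E_i$ is the normal bundle of $\varphi|_{E_i}$, which has degree $-2$.
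Thus
\[
 \chi(\varphi^*T_Y)=\chi(T_W)-p.
\]
We have $K_W^2=-p$ and $c_2(W)=24+p$, so Riemann--Roch gives
\[
 \chi(\varphi^*T_Y)=4-24d,
 \qquad
 \chi(T_W)=\frac{7K_W^2-5c_2(W)}6=-20-2p.
\]
It follows that $p=8(d-1)$.
The map from $E_i$ to the normalization of $\varphi(E_i)$ is an unramified map between smooth rational curves, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Write $H^2=2h$.
Primitive vectors of a given square in the K3 lattice form a single orbit under isometries.
We may therefore choose two orthogonal hyperbolic planes in $H^2(Y,\Z)$, with standard bases $u_1,v_1$ and $u_2,v_2$, such that $H=u_1+hv_1$.
Put
\[
 w:=v_1+u_2-v_2,\qquad r:=2^{s+1}.
\]
Then $w\cdot H=1$ and $w^2=-2$.
Pairing with $v_2$ shows that $w$ has order $r$ in $\Br(Y)[r]$.
Since $d$ is odd, $f^*w$ has order $r$ as well.
Theorem~\ref{thm:main}, with $n=-2$, gives
\[
 \sum_i\langle a_i\rangle_r\leq2(d-1)(r^2-1).
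\]
Every $a_i$ of valuation $s$ contributes $r^2/4$ to the left-hand side.
Hence there are at most $8(d-1)(1-r^{-2})$ such indices, which is the first assertion.

If $f$ is folded, then $p=8(d-1)$ by Lemma~\ref{lem:folded}, and this exceeds the bound for every $s$.
For $s=0$, the bound says that at most $6(d-1)$ of the $a_i$ are odd.
The remaining assertions follow.
\end{proof}

\section{Deformations of maps with nodal branch curve}\label{sec:deformation}

In this section we prove Theorem~\ref{thm:all}.
Write $\Def(Y)$ for the base of the Kuranishi family of $Y$, a smooth germ of dimension $20$.
For a subgroup $M\subseteq\NS(Y)$, let $\Def(Y,M)$ be the smooth subgerm on which the classes in $M$ remain of type $(1,1)$.
Its codimension is the rank of $M$.

\begin{proposition}\label{prop:deform}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of degree $d$ between K3 surfaces.
Assume that its branch curve $B$ has only ordinary nodes, and let $M\subseteq\NS(Y)$ be generated by the components of $B$.
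Let $\mathcal Y\to D:=\Def(Y,M)$ be the restriction of the Kuranishi family.
Then there are smooth proper families $\mathcal W$ and $\mathcal X$ over $D$, together with morphisms
\[
 \mathcal X\longleftarrow\mathcal W\longrightarrow\mathcal Y
\]
over $D$, such that the first is fiberwise a composite of blow-ups of a K3 surface, the second has degree $d$ on every fiber, and the induced map on the central fibers is $f$.
\end{proposition}

\begin{proof}
We first recall the standard argument that immersed rational curves deform with their classes; compare \cite[Chapter 13]{Huybrechts}.
Let $C$ be a component of $B$.
Its normalization is an immersion $\nu\colon\mathbf P^1\to Y$ with normal bundle $\cO(-2)$.
In the total space of the Kuranishi family, the normal bundle of $\nu$ is an extension of $\cO^{\oplus20}$ by $\cO(-2)$, and has Euler characteristic $19$.
The germ of deformations of $\nu$, modulo reparametrization, thus has dimension at least $19$.
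It embeds in $\Def(Y)$ because $H^0(\cO(-2))=0$, and its image is contained in $\Def(Y,\Z C)$.
Hence $\nu$ deforms over all of $\Def(Y,\Z C)$.

Applying this to every component, we extend $B$ to a divisor $B_D\subset\mathcal Y$.
Transversality is an open condition.
After shrinking $D$, the pair $(\mathcal Y,B_D)$ is therefore locally the product of $D$ with a germ of $(Y,B)$, and it is topologically trivial over $D$.

Let $Z\to Y$ be the normalization in $\C(X)$.
Its restriction over $Y\setminus B$ extends to a finite unramified covering of $\mathcal Y\setminus B_D$.
By the Grauert--Remmert extension theorem, this covering extends uniquely to a finite map $\mathcal Z\to\mathcal Y$ with $\mathcal Z$ normal.
Uniqueness shows that $\mathcal Z$ is locally the product of $D$ with a germ of $Z$.
A resolution that commutes with smooth morphisms then gives a smooth proper family $\mathcal W\to D$, whose central fiber resolves $Z$.

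This central fiber is birational to the minimal non-ruled surface $X$, so it is obtained from $X$ by blow-ups.
By Kodaira's stability theorem \cite{Kodaira}, a $(-1)$-curve on the central fiber of a smooth family of surfaces extends to the nearby fibers and can be contracted in the family.
Repeating this contraction yields $\mathcal W\to\mathcal X$ with central fiber $X$.
All fibers of $\mathcal X$ are K3 surfaces, since they are deformations of $X$.
\end{proof}

\begin{lemma}\label{lem:specialize}
Let $\mathcal Y\to T$ be a smooth projective family of K3 surfaces over a smooth curve, and let $g$ be a dominant rational self-map of $\mathcal Y$ over $T$, of degree $d$.
Then $g$ restricts to a dominant rational self-map of degree $d$ on every fiber.
\end{lemma}

\begin{proof}
Fix $t\in T$.
After shrinking $T$ around $t$, choose a nowhere vanishing relative $2$-form $\omega$.
Then $g^*\omega=\lambda\omega$ for a rational function $\lambda$ on $T$.
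Integrating $\omega\wedge\bar\omega$ over a general fiber gives $|\lambda|^2=d$, so $\lambda$ is constant.
The map $g$ is defined outside a subset of codimension two, and in particular at the generic point of $Y_t$.
Its restriction satisfies $g_t^*\omega_t=\lambda\omega_t$.
It is therefore dominant, of degree $|\lambda|^2=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $f$ be the given self-map.
Its branch curve is nonempty, since $Y$ is simply connected and $d>1$.
Hence Proposition~\ref{prop:deform} gives maps $f_t\colon X_t\dashrightarrow Y_t$ of degree $d$ for all $t\in\Def(Y,\Z H)$.

We claim that $X_t\simeq Y_t$.
By \cite{Zarhin}, the Hodge endomorphisms of the transcendental space $H^\perp\otimes\Q$ form a number field $K$, which is totally real or a CM field, and which embeds in $\C$ through its action on $H^{2,0}(Y)$.
The degree of $K$ divides $21$, so it is odd and $K$ is totally real.
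The element $\lambda\in K$ defined by $f^*$ thus satisfies $\lambda^2=|\lambda|^2=d$.
As $K$ has no quadratic subfield, $\lambda$ is rational.

In flat trivializations of the cohomology of the two families, the map $f_t^*$ is independent of $t$.
It sends $H^{2,0}(Y_t)$ onto $H^{2,0}(X_t)$, and it is multiplication by $\lambda$ on $H^\perp$.
The two families therefore have the same period map.
The local Torelli theorem proves the claim.

Primitively polarized K3 surfaces of degree $H^2$, embedded by three times the polarization, are parametrized by an irreducible variety $P$.
We have shown that the surfaces over a nonempty analytic open subset of $P$ have self-maps of degree $d$.
The graphs of such maps are parametrized by countably many varieties over $P$, and by Baire's theorem one of these varieties dominates $P$.
Consequently, after a finite base change of a dense Zariski open subset of $P$, the universal family has a rational self-map of degree $d$ over the base.
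Every point of $P$ lies on an irreducible curve meeting this open subset.
Lemma~\ref{lem:specialize}, applied to a smooth finite cover of that curve, finishes the proof.
\end{proof}

\end{document}
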